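# The number of real eigenvalues of an asymmetric Wishart matrix: exact mean and uniform fluctuation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byun and Noda found the leading order of the expected number of real eigenvalues of an asymmetric Wishart matrix, for even size and in two scaling regimes. We give an exact formula for this expectation for all parameter values. It yields one asymptotic formula whose error is bounded by an absolute constant, and the constant term in each of their regimes. We also determine the cumulant generating function up to a logarithmic error, uniformly in all parameters. This gives the variance, all higher cumulants, a Berry–Esseen theorem and large deviation principles.

## 1. Introduction and results

Let $N\ge1$ and $\nu\ge0$ be integers and let $\tau\in[0,1)$. Let $G_1,G_2$ be independent $N\times(N+\nu)$ matrices with independent centred real Gaussian entries of variance $1/(2N)$. The asymmetric Wishart matrix is
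$$X=X_+X_-^{\mathsf T},\qquad X_\pm=\sqrt{1+\tau}\,G_1\pm\sqrt{1-\tau}\,G_2 .$$
Let $\mathcal N_N$ be its number of real eigenvalues. Put $L(n)=0$ for $n\le0$, and for real $n>0$ put
$$L(n)=\frac1{2\sqrt\pi}\int_{x_-}^{x_+}\Big(x^2+\frac{\nu^2}4\Big)^{-1/4}dx,\qquad x_\pm=\frac{\tau(2n+\nu)\pm(1+\tau^2)\sqrt{n(n+\nu)}}{1-\tau^2}.$$

### Previous results

To my knowledge, the best result for this model is that of Byun and Noda [BN, Theorem 1.1]. They assume that $N$ is even, and that $\nu$ is fixed or $\nu=\varrho N$. They prove
$$\mathbb E\mathcal N_N=L(N)+o(\sqrt N)\quad(\tau\text{ fixed}),\qquad \mathbb E\mathcal N_N=c(\alpha)N+o(N)\quad\Big(\tau=1-\frac{\alpha^2}{2N}\Big),$$
where $c(\alpha)=e^{-\alpha^2/2}[I_0(\alpha^2/2)+I_1(\alpha^2/2)]$.

At $\tau=0$ the model is a product of two independent Ginibre matrices. For such products, Forrester and Ipsen [FI] express the mean as a finite sum of Meijer $G$-functions. For square factors, Simm [Sim] finds the mean with error $O(\log N)$, and FitzGerald and Simm [FS] prove a central limit theorem. I know of no result on the fluctuations of $\mathcal N_N$ for $\tau>0$.

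More is known for the Ginibre and elliptic Ginibre ensembles: expansions of the mean [EKS, BKLL], central limit theorems [BMS, Fo], large deviations in even dimension [KPTTZ, BMS, BJLS], and cumulants in the Ginibre case [BL]. The determinant formula used in [KPTTZ, BMS, BJLS] relies on the symmetry $x\mapsto-x$ of the spectrum. Our model lacks this symmetry when $\tau>0$.

### Notation

Write
$$\tau=\tanh\frac s2,\qquad \kappa=\frac{\tau^2}{1-\tau^2}=\sinh^2\frac s2,\qquad a=\frac{\nu+1}2,\qquad \lambda=\nu+\frac12 .$$
The symbols $\gamma_c,\gamma_c'$ denote Gamma variables of shape $c$ and scale $1$, with $\gamma_0=0$. Gamma variables in the same formula are independent. Put $\hat\gamma_N=\gamma_{N-1}+\frac12\gamma_1'$.

For a Schwartz function $g$, define
$$\Lambda_n[g]=\frac1{\sqrt\pi}\int_{\mathbb R}g(t)\,L(n-\kappa t^2)\,dt .$$
With $\mathbf F(a,b;c;\cdot)={}_2F_1(a,b;c;\cdot)/\Gamma(c)$, which is entire in $c$, define
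$$\Phi_\nu(\varepsilon)=(1-\varepsilon)\mathbf F(a,\tfrac12;\nu;\varepsilon)+\mathbf F(a-1,\tfrac12;\nu;\varepsilon),$$
$$D_\nu(u)=\frac{\Gamma(\lambda)}{4\sqrt\pi}\cosh\frac u2\,\Big[\frac2{\Gamma(\nu)}-\Phi_\nu\Big(\operatorname{sech}^2\frac u2\Big)\Big].$$
The function $D_\nu$ is integrable. For example, $D_1(u)=\frac18e^{-|u|/2}$. Finally, put $\mathcal G(n)=0$ for $n\le0$, and for $n>0$ put
$$\mathcal G(n)=2\sqrt{\frac{(1+\kappa)n}{\pi}}-\int_{\mathbb R}D_\nu(u)\,\mathbb P\Big(\gamma_\lambda\sinh^2\frac{u-s}2\le n\Big)du .$$

Constants $C,c$ do not depend on $N,\nu,\tau$. A constant $C_g$ is bounded by a fixed Schwartz seminorm of $g$.

### New results

**Theorem 1 (the mean).** Parts (a)–(c) hold for all $N\ge1$, $\nu\ge0$ and $\tau\in[0,1)$.

(a) $\ \mathbb E\mathcal N_N=\frac12+\mathbb E\,\mathcal G(\hat\gamma_N-\kappa\gamma_{1/2})$.

(b) $\ \big|\mathbb E\mathcal N_N-\Lambda_N[e^{-t^2}]\big|\le C$.

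(c) $\ \big|\mathbb E\mathcal N_N-L(N)-\frac12\big|\le C(1+\nu)^{-1/2}+CN^{-1/2}(1-\tau)^{-3/2}$.

(d) If $\nu$ and $\tau$ are fixed, then
$$\mathbb E\mathcal N_N=\sqrt{\frac{4N}{\pi(1-\tau^2)}}+\frac12-\frac{2\,\Gamma(\frac34)\,\Gamma(\frac\nu2+\frac34)}{\Gamma(\frac14)\,\Gamma(\frac\nu2+\frac14)}+O_{\nu,\tau}(N^{-1/2}).$$

(e) If $\tau=1-\alpha^2/(2N)$ with $\alpha>0$ fixed, then
$$\mathbb E\mathcal N_N=c(\alpha)N+\frac12+\frac{\alpha^2-2}4\,e^{-\alpha^2/2}I_0(\alpha^2/2)-\rho+o(1).$$
Here $\rho=\alpha^2c(\alpha)/4$ if $\nu\to\infty$ at any rate, and $\rho=\int D_\nu(u)\,\mathbb P(\gamma'_{1/2}+e^{-u}\gamma_\lambda\le\alpha^2)\,du$ if $\nu$ is fixed.

**Theorem 2 (the distribution).** For $|\operatorname{Im}\theta|<\pi/2$ let
$$\Psi_N(\theta)=\tfrac12\Lambda_N\Big[\log\big(1+(e^{2\theta}-1)e^{-t^2}\big)\Big].$$
There is an absolute $\theta_0>0$ such that, for all $N,\nu,\tau$ and all complex $|\theta|\le\theta_0$, we have $\mathbb Ee^{\theta\mathcal N_N}\ne0$ and
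$$\big|\log\mathbb Ee^{\theta\mathcal N_N}-\Psi_N(\theta)\big|\le C\log(N+1).$$
For real $|\theta|\le R$, the same difference is at most $C_R\log^2(N+1)$.

**Corollary 3.** Let $V_N=2\Lambda_N[e^{-t^2}-e^{-2t^2}]$. Then $V_N\asymp\min\{\sqrt{N/(1-\tau)},\,N^2(1-\tau)\}$, and the following hold with $\nu$ depending arbitrarily on $N$.

(a) The $k$-th cumulant of $\mathcal N_N$ is $\Psi_N^{(k)}(0)+O(k!\,\theta_0^{-k}\log(N+1))$. In particular $\operatorname{Var}\mathcal N_N=V_N+O(\log(N+1))$.

(b) The Kolmogorov distance between $(\mathcal N_N-\mathbb E\mathcal N_N)/\sqrt{V_N}$ and a standard normal variable is at most $C(V_N^{-1/2}+V_N^{-1}\log(N+1))$. So the central limit theorem holds whenever $N^2(1-\tau)/\log N\to\infty$.

(c) If $N(1-\tau)\to\infty$, then $\mathcal N_N/L(N)$ satisfies a large deviation principle with speed $L(N)$. The rate function is the Legendre transform of
$$\theta\mapsto\frac1{2\sqrt\pi}\int_{\mathbb R}\log\big(1+(e^{2\theta}-1)e^{-t^2}\big)dt=-\tfrac12\operatorname{Li}_{3/2}(1-e^{2\theta}).$$
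If $N(1-\tau^2)\to\alpha^2\in(0,\infty)$, the same holds for $\mathcal N_N/N$, with speed $N$ and the function
$$\theta\mapsto\frac1\pi\int_{-1}^1\log\big(1+(e^{2\theta}-1)e^{-\alpha^2t^2}\big)\sqrt{1-t^2}\,dt .$$

These are the rate functions found in [BJLS] for the elliptic Ginibre ensemble. I do not claim that the logarithmic errors are optimal.

The proofs rest on a determinant formula for the product of the generating functions at sizes $N$ and $N+1$. It involves a compression of one operator that does not depend on $\tau$ (Section 2). We compute its trace exactly (Section 3) and prove a uniform Szegő theorem for its symmetric part (Sections 4 and 5).

## 2. A determinant for two consecutive sizes

### 2.1. Two orthonormal systems

Let $h_j=j!\,\Gamma(j+\nu+1)$ and $b_j=\sqrt{j(j+\nu)}$. Let $\mathcal H$ be the Hilbert space of power series with orthonormal basis $\phi_j=x^j/\sqrt{h_j}$. Infinite matrices always refer to this basis. Let $\mathcal D$ be the subspace of vectors with exponentially decaying coordinates.

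On $\mathcal D$ define
$$K_+=x,\quad K_-=x\partial_x^2+2a\partial_x,\quad K=x\partial_x+a,\quad T=K_+-K_-,\quad Y=K_++K_- .$$
Then $K_+\phi_j=b_{j+1}\phi_{j+1}$, $K_-\phi_j=b_j\phi_{j-1}$ and $K\phi_j=(j+a)\phi_j$.

Let
$$e_n(x)=(1-\tau^2)^ae^{\tau x}\frac{(-\tau)^nn!}{\sqrt{h_n}}L_n^{(\nu)}\Big(\frac{1-\tau^2}\tau x\Big),$$
with $e_n=\phi_n$ at $\tau=0$. The Laguerre generating function gives
$$E_t:=\sum_n\frac{\sqrt{h_n}}{n!}t^ne_n=\frac{(1-\tau^2)^a}{(1+\tau t)^{2a}}\exp\Big(x\frac{t+\tau}{1+\tau t}\Big).$$
For real $t,t'\in(-1,1)$ we have $\langle e^{tx},e^{t'x}\rangle=\Gamma(2a)(1-tt')^{-2a}$. Hence $\langle E_t,E_{t'}\rangle$ does not depend on $\tau$, and the $e_n$ are orthonormal. Differentiation gives
$$(1-\tau^2)K_+E_t=[(1+\tau t)^2\partial_t+2a\tau(1+\tau t)]E_t,$$
$$(1-\tau^2)K_-E_t=[(t+\tau)^2\partial_t+2a(t+\tau)]E_t .$$
Comparing coefficients,
$$\begin{aligned}Te_n&=b_{n+1}e_{n+1}-b_ne_{n-1},\\ Ye_n&=\cosh s\,(b_{n+1}e_{n+1}+b_ne_{n-1})+2(n+a)\sinh s\;e_n.\end{aligned}\tag{1}$$

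Let $P$ be the orthogonal projection onto $\mathcal V_N=\operatorname{span}(e_0,\dots,e_{N-1})$. This space consists of $e^{\tau x}$ times the polynomials of degree less than $N$. For an operator or a bilinear form, a subscript $N$ denotes its matrix on $e_0,\dots,e_{N-1}$.

### 2.2. The input from random matrix theory

Put $w(x)=|x|^{\nu/2}K_{\nu/2}(|x|)$, where $K_{\nu/2}$ is the modified Bessel function. Define
$$\ell(f)=\int_{\mathbb R}fw,\qquad A(f,g)=\frac1{2\pi}\iint_{\mathbb R^2}\operatorname{sgn}(y-x)f(x)g(y)w(x)w(y)\,dx\,dy .$$
Let $Z_N(z)=\mathbb Ez^{\mathcal N_N}$ and $\omega=z^2-1$. There is a skew form $J$, equal to $A$ plus an integral over conjugate pairs, with the following two known properties. Write $\Omega=J+\omega A$.

**(F1)** Up to a factor independent of $z$, $Z_N(z)$ equals $\operatorname{Pf}\Omega_N$ for even $N$, and $z\operatorname{Pf}\begin{pmatrix}\Omega_N&\ell_N\\-\ell_N^{\mathsf T}&0\end{pmatrix}$ for odd $N$. Here $\ell_N=(\ell(e_j))_{j<N}$.

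This is the de Bruijn–Sinclair formula [Sin] applied to the joint eigenvalue density of $NX/(1-\tau^2)$, with the weight of each real eigenvalue multiplied by $z$. See [APS, §2.2] and [AKP, §§2–3], which cover both parities.

**(F2)** $J_N^{-1}=T_N$ for even $N$.

This is the Laguerre formula for the kernel $\mathcal K_N$ in [APS, §2.3], written in the basis $e_n$. Their form is $8\pi J$ after rescaling. Equivalently, $e_{2j}$ and $Te_{2j}$ are the normalised skew-orthogonal functions of [AKP], also used in [BN, §2].

Taking $N$ large in (F2) gives $J(e_j,Te_k)=\delta_{jk}$ for all $j,k$.

### 2.3. The operator $M$

The operator $T$ plays the role of the first-order operator in [AFNM]. The next integration by parts also underlies the kernel decomposition in [BN]. Bessel's equation $xw''+(1-\nu)w'=xw$ gives
$$w\,Tg=-\big(xwg'+(\nu w-xw')g\big)' .$$
For $g\in\mathcal D$ the bracket is continuous at $0$ and vanishes at $\pm\infty$. Hence $\ell(Tg)=0$, and
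$$M(f,g):=A(f,Tg)=\frac1\pi\int_{\mathbb R}f\,w\,\big(xwg'+(\nu w-xw')g\big)dx .$$
By [GR, 6.576.4] and the duplication formula,
$$\int_{\mathbb R}x^{2m}w^2\,dx=\frac{\sqrt\pi}2\,\frac{\Gamma(m+\frac12)\Gamma(m+\lambda)\Gamma(m+a)}{\Gamma(m+a+\frac12)} .$$
Let $S$ be the symmetric part of $M$. It follows that $S(f,g)=\sigma(fg)$, where the linear functional $\sigma$ vanishes on odd powers and
$$\sigma(x^{2m})=\frac{m+\lambda/2}{\sqrt\pi}\,\frac{\Gamma(m+\frac12)\Gamma(m+\lambda)\Gamma(m+a)}{\Gamma(m+a+\frac12)}.\tag{2}$$
In matrix form,
$$S_{jl}=\frac{\sigma(x^{j+l})}{\sqrt{h_jh_l}},\qquad M_{jl}=S_{jl}\Big(1+\frac{l-j}{2(j+l+\lambda)}\Big).\tag{3}$$
By dominated convergence, these matrices represent the forms on all of $\mathcal D$.

**Proposition 4.** For every $N\ge1$,
$$Z_N(z)Z_{N+1}(z)=z\det(1+\omega M_N).\tag{4}$$
For even $N$,
$$Z_N(z)^2=\det(1+\omega M_N-\omega Q),\qquad Q_{jk}=\delta_{k,N-1}\,b_NA(e_j,e_N).\tag{5}$$

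*Proof.* Border $\Omega_{N+1}$ by $\ell_{N+1}$ to get a skew matrix indexed by $0,\dots,N,*$. Let $I=\{0,\dots,N-1\}$, and take the minor with rows $I\cup\{*\}$ and columns $I\cup\{N\}$. By Cayley's identity for bordered skew determinants (see [Kn]), it equals $\pm\operatorname{Pf}(I)\operatorname{Pf}(I,N,*)$ for even $N$ and $\pm\operatorname{Pf}(I,*)\operatorname{Pf}(I,N)$ for odd $N$. By (F1) it is a nonzero constant times $Z_NZ_{N+1}/z$.

Now replace the column basis by $e_0,Te_0,\dots,Te_{N-1}$. Since $\ell\circ T=0$, the minor is a constant times $\det[\Omega(e_j,Te_k)]_{j,k<N}=\det(1+\omega M_N)$. Setting $z=1$ fixes the constant and proves (4).

For even $N$, (F1) and (F2) give $Z_N^2=\det(1+\omega A_NT_N)$. By (1), $A_NT_N=M_N-Q$. ∎

Identity (4) is analogous to the Forrester–Rains relation between two consecutive orthogonal ensembles and a unitary one [FR].

## 3. The mean

Put $\delta(u)=\sqrt{1+\cosh u}-\sqrt{\cosh u}$. For $\nu>0$ define $r\ge0$ by $\sinh^2(r/2)=n/\nu$. Then $x_\pm=\frac\nu2\sinh(s\pm r)$, so
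$$L(n)=\sqrt{\frac\nu{8\pi}}\int_{s-r}^{s+r}\sqrt{\cosh u}\,du=2\sqrt{\frac{(1+\kappa)n}\pi}-\sqrt{\frac\nu{8\pi}}\int_{s-r}^{s+r}\delta(u)\,du.\tag{6}$$
For $\nu=0$ we have $L(n)=2\sqrt{(1+\kappa)n/\pi}$. Since $\cosh\frac u2\le\sqrt{\cosh u}\le\sqrt2\cosh\frac u2$, in all cases $L(n)\asymp\sqrt{(1+\kappa)n}$.

### 3.1. Two estimates

**Lemma 5.** (i) Locally uniformly in complex $\nu$ with $\operatorname{Re}\nu>-\frac14$, we have $D_\nu(u)=O\big((1+|u|^{-1/4})e^{-|u|/2}\big)$.

(ii) $\sup_n|\mathcal G(n)-L(n)|\le C(1+\nu)^{-1/2}$.

*Proof.* (i) The $k$-th Taylor coefficients of the two hypergeometric functions in $\Phi_\nu$ are $O(k^{1/8})$ and $O(k^{-7/8})$. So $\Phi_\nu(\varepsilon)=O((1-\varepsilon)^{-1/8})$. Near $0$ we have $\Phi_\nu(\varepsilon)=2/\Gamma(\nu)+O(\varepsilon)$. This gives (i).

(ii) For $\nu\le2$ use (i) and (6). Let $\nu\ge3$. Then
$$\frac{(a)_k}{(\nu)_k}\ge2^{-k},\qquad \Big(1-\frac1\nu\Big)2^{-k}\le\frac{(a-1)_k}{(\nu)_k}\le\frac{(a)_k}{(\nu)_k}.$$
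So ${}_2F_1(a,\frac12;\nu;\varepsilon)-(1-\varepsilon/2)^{-1/2}$ has nonnegative coefficients and no constant term. By Gauss's sum, its value at $\varepsilon=1$ is
$$\frac{\Gamma(\nu)\Gamma(\frac\nu2-1)}{\Gamma(\nu-\frac12)\Gamma(\frac{\nu-1}2)}-\sqrt2=O(1/\nu).$$
Thus both ${}_2F_1(a,\frac12;\nu;\varepsilon)$ and ${}_2F_1(a-1,\frac12;\nu;\varepsilon)$ equal $(1-\varepsilon/2)^{-1/2}+O(\varepsilon/\nu)$ on $[0,1]$. Hence $\Gamma(\nu)\Phi_\nu(\varepsilon)=2\sqrt{1-\varepsilon/2}+O(\varepsilon/\nu)$, which gives
$$\big\|D_\nu-\sqrt{\nu/(8\pi)}\,\delta\big\|_{L^1}\le C\nu^{-1/2}.$$

Let $\varphi(y)=\int\delta(u)\mathbf 1\{\sinh^2\frac{u-s}2\le e^y\}\,du$. If $\sinh^2(r/2)=e^y$ then $dr/dy=\tanh(r/2)$, so $|\varphi'|+|\varphi''|\le C$. We have shown that
$$\mathcal G(n)-L(n)=\sqrt{\frac\nu{8\pi}}\;\mathbb E\Big[\varphi\Big(\log\frac n\nu\Big)-\varphi\Big(\log\frac n{\gamma_\lambda}\Big)\Big]+O(\nu^{-1/2}).$$
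The mean and variance of $\log(\gamma_\lambda/\nu)$ are $O(1/\nu)$. Taylor's formula finishes the proof. ∎

**Lemma 6.** Let $B(n)=\min\{\sqrt{(1+\kappa)n},\,n+\sqrt n\}$. Then $|(n\partial_n)^j\Lambda_n[g]|\le C_gB(n)$ for $j\le2$. If $\Theta$ is $\gamma_N$, $\hat\gamma_N$ or $N+1$, then
$$\big|\mathbb E\Lambda_\Theta[g]-\Lambda_N[g]\big|\le C_g\min\big\{1,\sqrt{(1+\kappa)/N}\big\}.$$

*Proof.* For $\nu>0$, (6) gives
$$nL'(n)=\sqrt{\frac\nu{8\pi}}\tanh\frac r2\,\Big(\sqrt{\cosh(s+r)}+\sqrt{\cosh(s-r)}\Big).$$
Use $\sqrt{\cosh(s\pm r)}\le C\cosh\frac s2\cosh\frac r2$ and $n\partial_nr=\tanh\frac r2$. This yields
$$|(n\partial_n)^jL(n)|\le C\sqrt{(1+\kappa)n}\qquad(j\le2),\tag{7}$$
which is clear for $\nu=0$. It proves the first claim when $\kappa=0$. For $\kappa>0$ write
$$\Lambda_n[g]=\frac1{\sqrt\pi}\int_{-1}^1L(n(1-y^2))\,\sqrt{n/\kappa}\;g(y\sqrt{n/\kappa})\,dy .$$
The operator $n\partial_n$ either acts on $L$ or replaces $g$ by $\frac12(tg)'$. Each resulting term is at most $C_g\sqrt{(1+\kappa)n}\,\min\{1,\sqrt{n/\kappa}\}\le C_gB(n)$.

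The function $B$ increases and $B(n)/n^2$ decreases. Treating $n\ge N/2$ and $n<N/2$ separately, we get
$$\big|\Lambda_n[g]-\Lambda_N[g]-(n-N)\partial_N\Lambda_N[g]\big|\le C_gB(N)(n-N)^2/N^2\qquad(n>0).$$
Now use $|\mathbb E\Theta-N|\le1$ and $\mathbb E(\Theta-N)^2\le N$. ∎

### 3.2. The exact trace

From now on $p=1-q$. For a form or operator $E$, let $\mathcal T(E)=\sum_nq^nE(e_n,e_n)$, regarded as a power series in $q$. Write $\widehat F(p)=\int_0^\infty e^{-pn}F(n)\,dn$. Expanding $e^{qn}$ shows that, for $F$ of polynomial growth,
$$\text{the first $N$ coefficients of }p\widehat F(p)\text{ sum to }\mathbb EF(\gamma_N).\tag{8}$$
By the definition of $\mathcal G$,
$$p\,\widehat{\mathcal G}(p)=\sqrt{\frac{1+\kappa}p}-\int D_\nu(u)\Big(1+p\sinh^2\frac{u-s}2\Big)^{-\lambda}du.\tag{9}$$

**Proposition 7.** We have $\mathcal T(S)=(1+\kappa p)^{-1/2}\,p\,\widehat{\mathcal G}(p)$ and $2\,\widehat{\mathcal G}(2)=\frac12\sqrt{\cosh s}$.

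*Proof.* Define $S(e_n,e_n)=\sigma(e_n^2)$ for complex $\nu$ by (2). The series converges geometrically because $\tau<1$. By Lemma 5(i), both identities are analytic in $\operatorname{Re}\nu>-\frac14$, the first one coefficientwise. So we may assume that $\nu$ is real and $\nu>\frac12$.

*Step 1: $\sigma$ is a mixture of Gamma laws.* For $|\xi|<1$ let $\sigma_\xi(F)=\Gamma(\nu+1)\,\mathbb EF(\xi\gamma_{2\lambda}/2)$. Then
$$\sigma_\xi(x^{2m})=\xi^{2m}\,\Gamma(m+\lambda)\Gamma(m+\nu+1)/\Gamma(\lambda).$$
So $\sigma=\int\sigma_\xi\,\mu(d\xi)$ if $\mu$ is an even measure whose moment of order $2m$ is
$$\mu_m=\frac{\Gamma(\lambda)}{2\sqrt\pi}\,\frac{(2m+\lambda)\Gamma(m+\frac12)\Gamma(m+a)}{\Gamma(m+\nu+1)\Gamma(m+a+\frac12)} .$$
Writing $2m+\lambda=(m+\nu)+(m+\frac12)$ and using beta integrals,
$$\mu_m=\frac{\Gamma(\lambda)}{2\pi\Gamma(\nu-\frac12)}\int_0^1\!\!\int_0^1(vt)^m\,v^{-1/2}(1+v)(1-v)^{\nu-3/2}\,t^{a-1}(1-t)^{-1/2}\,dv\,dt .$$
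Substitute $vt=\xi^2$, $\varepsilon=1-\xi^2$ and $t=1-\varepsilon y$. The integral over $y$ is Euler's integral:
$$\int_0^1(\xi^2+1-\varepsilon y)(1-\varepsilon y)^{-a}y^{-1/2}(1-y)^{\nu-3/2}dy=\sqrt\pi\,\Gamma(\nu-\tfrac12)\Phi_\nu(\varepsilon).$$
We obtain the positive measure $\mu(d\xi)=\frac{\Gamma(\lambda)}{2\sqrt\pi}\varepsilon^{\nu-1}\Phi_\nu(\varepsilon)\,d\xi$ on $(-1,1)$. With $\xi=\tanh(u/2)$ this reads
$$\mu(d\xi)=\varepsilon^\lambda U(u)\,du,\qquad U(u)=\frac{\Gamma(\lambda)}{2\sqrt\pi\,\Gamma(\nu)}\cosh\frac u2-D_\nu(u).$$
Since $\int_{s-r}^{s+r}\cosh\frac u2\,du=4\cosh\frac s2\sinh\frac r2$ and $\mathbb E\gamma_\lambda^{-1/2}=\Gamma(\nu)/\Gamma(\lambda)$, we have $\mathcal G(n)=\int U(u)\,\mathbb P(\gamma_\lambda\sinh^2\frac{u-s}2\le n)\,du$. Therefore
$$p\,\widehat{\mathcal G}(p)=\int U(u)\Big(1+p\sinh^2\frac{u-s}2\Big)^{-\lambda}du.\tag{10}$$

*Step 2: the first identity.* Let $0\le q<1$ and $\Delta=1+\kappa p$. The Hardy–Hille formula [DLMF, 18.18.27] gives
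$$\sum_nq^ne_n(x)^2=\Delta^{-2a}\,e^{px\sinh s/\Delta}\sum_k\frac1{h_k}\Big(\frac{qx^2}{\Delta^2}\Big)^k .$$
All terms are nonnegative, so we may apply $\sigma_\xi$ termwise. The binomial series gives
$$\sum_nq^n\sigma_\xi(e_n^2)=\Delta^{2\lambda-2a}\Big[\big(\Delta-\tfrac12\xi p\sinh s\big)^2-q\xi^2\Big]^{-\lambda}.$$
Since $\sinh^2s=4\kappa(1+\kappa)$, the bracket equals
$$\Delta\Big[1-\xi^2+p\big(\xi\sqrt{1+\kappa}-\sqrt\kappa\big)^2\Big]=\Delta\,\varepsilon\,\Big(1+p\sinh^2\frac{u-s}2\Big).$$
As $\lambda-2a=-\frac12$, integrating against $\mu$ and using (10) proves the first identity.

*Step 3: the second identity.* Put $t=\tanh s$. Then $\cosh(u-s)=\varepsilon^{-1}(1-2\xi t+\xi^2)\cosh s$. By (10) we must show that
$$\int(1-2\xi t+\xi^2)^{-\lambda}\mu(d\xi)=\tfrac12(1-t^2)^{-a}\qquad(|t|<1).$$
Both sides are even, continuous and integrable against $(1-t^2)^\nu\,dt$, the left side by Tonelli's theorem. So it suffices to compare their coefficients in the Gegenbauer polynomials $C_{2m}^\lambda$.

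By the Gegenbauer generating function, the coefficient on the left is $\mu_m$. The connection formula [DLMF, 18.18.16] and the standard norm give
$$\int_{-1}^1C_{2m}^\lambda(t)(1-t^2)^{a-1}dt=\frac{\sqrt\pi\,(\lambda)_m\Gamma(m+a)}{m!\,\Gamma(m+a+\frac12)},$$
$$\int_{-1}^1C_{2m}^\lambda(t)^2(1-t^2)^\nu dt=\frac{\pi\,\Gamma(m+\lambda)\Gamma(m+\nu+1)}{m!\,\Gamma(m+\frac12)(2m+\lambda)\Gamma(\lambda)^2}.$$
Since $\nu-a=a-1$, the coefficient on the right is half the ratio of these two integrals. This is also $\mu_m$. ∎

### 3.3. Proof of Theorem 1

**(a)** Let $F(n)=\mathbb E\,\mathcal G(n-\kappa\gamma_{1/2})$, so that $\widehat F=(1+\kappa p)^{-1/2}\widehat{\mathcal G}$. By Proposition 7 and (8), $\operatorname{Tr}S_N=\mathbb EF(\gamma_N)$. Differentiating (4) at $z=1$ gives
$$\mathbb E\mathcal N_N+\mathbb E\mathcal N_{N+1}=1+2\,\mathbb EF(\gamma_N).$$
Laplace transforms show that the law of $\gamma_N$ is the average of the laws of $\hat\gamma_N$ and $\hat\gamma_{N+1}$. So $\frac12+\mathbb EF(\hat\gamma_N)$ satisfies the same recursion as $\mathbb E\mathcal N_N$. At $N=1$ it equals $\frac12+2\widehat F(2)$. This is $1=\mathbb E\mathcal N_1$, by Proposition 7 and $1+2\kappa=\cosh s$.

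**(b), (c)** We have $\mathbb EL(n-\kappa\gamma_{1/2})=\Lambda_n[e^{-t^2}]$. Part (a) and Lemmas 5 and 6 therefore give
$$\big|\mathbb E\mathcal N_N-\tfrac12-\Lambda_N[e^{-t^2}]\big|\le C(1+\nu)^{-1/2}+C\min\big\{1,\sqrt{(1+\kappa)/N}\big\}.$$
This proves (b). By (7),
$$0\le L(N)-L(N-\kappa t^2)\le C\kappa t^2\sqrt{(1+\kappa)/N}.\tag{11}$$
Since $1+\kappa\asymp(1-\tau)^{-1}$, (c) follows.

**(d)** The first term of $\mathcal G$ is the function $L$ for $\nu=0$. By Lemma 6 and (11), it contributes $2\sqrt{(1+\kappa)N/\pi}+O(N^{-1/2})$ to (a). By Lemma 5(i), the second term of $\mathcal G(n)$ is $-\int D_\nu+O((1+n_+)^{-1/2})$. By Chebyshev's inequality it contributes $-\int D_\nu+O(N^{-1/2})$.

By (9), the second identity of Proposition 7 says that $D_\nu*\cosh^{-\lambda}=\delta/2$. The function $\delta-\cosh^{-3/2}$ is the derivative of $2\sqrt2\sinh\frac u2-2\sinh u/\sqrt{\cosh u}$, which vanishes at $\pm\infty$. Hence
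$$\int D_\nu=\frac{\int\cosh^{-3/2}}{2\int\cosh^{-\lambda}} .$$
The formula $\int_{\mathbb R}\cosh^{-c}=\sqrt\pi\,\Gamma(\frac c2)/\Gamma(\frac{c+1}2)$ gives the stated constant.

**(e)** The first term of $\mathcal G$ contributes $\sqrt{\kappa(1+\kappa)}\;\mathbb Ef(\hat\gamma_N/\kappa)$, where
$$f(x)=\frac2\pi\int e^{-t^2}\sqrt{(x-t^2)_+}\,dt=x\,c(\sqrt x),\qquad f'(x)=e^{-x/2}I_0(x/2).$$
The derivatives $f''$ and $f'''$ are bounded on $[0,\infty)$. Also $\kappa=N/\alpha^2-\frac34+O(1/N)$, $\mathbb E\hat\gamma_N=N-\frac12$ and $\operatorname{Var}\hat\gamma_N=N-\frac34$. By Taylor's formula the contribution is, up to $o(1)$,
$$\Big(N-\frac{\alpha^2}4\Big)c(\alpha)+\frac{3\alpha^2-2}4f'(\alpha^2)+\frac{\alpha^2}2f''(\alpha^2)=c(\alpha)N+\frac{\alpha^2-2}4e^{-\alpha^2/2}I_0(\alpha^2/2).$$

Suppose $\nu$ is fixed. Then $\kappa^{-1}\sinh^2\frac{u-s}2\to e^{-u}$, and $\hat\gamma_N/\kappa\to\alpha^2$ in probability. By dominated convergence, the second term of $\mathcal G$ contributes $-\rho+o(1)$.

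Suppose $\nu\to\infty$. By Lemma 5 we may replace $\mathcal G$ by $L$. We have $\delta(u)\le e^{-u/2}/\sqrt2$, with asymptotic equality as $u\to+\infty$. Also $s-r\to\infty$ uniformly for $n\le2N$. So the subtracted term in (6) is at most $e^{-s/2}\sqrt{n/\pi}$, and is uniformly asymptotic to it for $n\le2N$. This quantity is $(1+o(1))\alpha^2/(4N)$ times the first term of (6). Its expectation therefore tends to $\alpha^2c(\alpha)/4$. ∎

## 4. A symbol calculus

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms. Define
$$\beta(y)=\sqrt{(y+\tfrac12)(y+\tfrac12+\nu)},\qquad \eta=\sqrt{\beta'/\beta},\qquad v(y)=\int_0^y\eta .$$
Then $b_n=\beta(n-\frac12)$. Uniformly in $\nu$ and $y\ge0$,
$$\eta(y)\asymp(1+y)^{-1/2},\qquad|\eta^{(i)}(y)|\le C_i(1+y)^{-1/2-i},\qquad|\beta^{(i)}(y)|\le C_i(1+y)^{-i}\beta(y).$$

For a matrix position $(j,l)$ write
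$$m=\frac{j+l}2,\qquad k=j-l,\qquad x=k\,\eta(m).$$
Then $|x|\asymp|v(j)-v(l)|\asymp|\sqrt{1+j}-\sqrt{1+l}|$. Any ratio of two of $\eta(j),\eta(l),\eta(m)$ is at most $C(1+|x|)$.

Say that a matrix $E$ is $\mathcal O_d$ if $|E_{jl}|\le C_R\,\eta(m)^d(1+|x|)^{-R}$ for every $R$. We have $\sum_l(1+|x|)^{-4}\le C/\eta(j)$. This has three consequences.

- An $\mathcal O_1$ matrix has bounded operator norm, by Schur's test.
- An $\mathcal O_2$ matrix has rows of $\ell^2$ norm $O((1+j)^{-3/4})$, hence bounded Hilbert–Schmidt norm.
- An $\mathcal O_3$ matrix has rows of $\ell^2$ norm $O((1+j)^{-5/4})$. These are summable, so its trace norm is bounded.

To show that an $\mathcal O_0$ matrix is $\mathcal O_d$, it suffices to work in the *central zone* $m\ge m_0$, $|k|\le m^{3/5}$, with $m_0$ a large absolute constant. Indeed, $1+|x|\ge c(1+m)^{1/10}$ outside this zone.

For an even Schwartz function $g$, define
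$$\check g(x)=\frac1\pi\int g(t)e^{itx}dt,\qquad \operatorname{Op}(g)_{jl}=\mathbf 1_{\{k\text{ even}\}}\,\eta(m)\,\check g(x).$$
This matrix is $\mathcal O_1$, so $\|\operatorname{Op}(g)\|\le C_g$. Let $g_\zeta(t)=e^{-\zeta t^2}$, so that $\check g_\zeta(x)=(\pi\zeta)^{-1/2}e^{-x^2/(4\zeta)}$.

**Lemma 8.** (i) $\|\operatorname{Op}(f)\operatorname{Op}(g)-\operatorname{Op}(fg)\|_1\le C_fC_g$.

(ii) $\|S-\operatorname{Op}(g_1)\|_1\le C$ and $\|M-S\|_2\le C$. In particular $\|S\|+\|M\|\le C$.

(iii) Let $H$ be an odd Schwartz function, and let $F$ be the antisymmetric matrix $F_{jl}=\mathbf 1_{\{k\text{ odd}\}}H(x)/\beta(m)$. Up to a matrix of trace norm at most $C_H$, the symmetric part of $FK_\pm$ has entries
$$\mathbf 1_{\{k\text{ even}\}}\,\eta(m)\big(\mp H'(x)-\tfrac12xH(x)\big).$$

*Proof.* Below, $\eta$ without an argument means $\eta(m)$.

(i) In the central zone, $v(j)-v(l)=x(1+O(\eta^2x^2))$ and $\sqrt{\eta(j)\eta(l)}=\eta\,(1+O(\eta^2x^2))$. So, up to $\mathcal O_3$, we may replace the entries of $\operatorname{Op}(g)$ with even $k$ by $\sqrt{\eta(j)\eta(l)}\,\check g(v(j)-v(l))$. For even $k$, the product of two such matrices has entries
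$$\sqrt{\eta(j)\eta(l)}\sum_{i\ge0,\ i\equiv j\ (2)}\psi(i),\qquad\psi(y)=\eta(y)\,\check f(v(j)-v(y))\,\check g(v(y)-v(l)).$$
By the midpoint rule, the sum differs from $\frac12\int_0^\infty\psi$ by at most $C\int_0^\infty|\psi''|+C\sup_{[0,2]}|\psi|$. We have
$$|\psi''(y)|\le C_R\,\eta(y)^3(1+|v(j)-v(y)|)^{-R}(1+|v(y)-v(l)|)^{-R}.$$
So this difference is $O(\eta^2(1+|x|)^{-R})$ for every $R$.

Take $v$ as the variable of integration. Then $\frac12\int_0^\infty\psi$ equals $\frac12(\check f*\check g)(v(j)-v(l))$, up to a tail $O((1+v(j))^{-R}(1+v(l))^{-R})$. Since $\frac12\check f*\check g=(fg)^{\vee}$, the total error is $\mathcal O_3$.

(ii) Let $k$ be even. By (2), (3) and Stirling's formula,
$$S_{jl}=S_{mm}\frac{h_m}{\sqrt{h_jh_l}},\qquad S_{mm}=\frac\eta{\sqrt\pi}\,(1+O(\eta^2)).$$
The second derivative of $y\mapsto\log h_y$ is at least $1/(1+y)$ and equals $2\eta(y)^2+O((1+y)^{-2})$. Its fourth derivative is $O((1+y)^{-3})$. Hence $h_m/\sqrt{h_jh_l}\le e^{-cx^2}$ everywhere, and in the central zone
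$$h_m/\sqrt{h_jh_l}=\exp\big(-x^2/4+O(\eta^2(1+x^4))\big).$$
So $S-\operatorname{Op}(g_1)$ is $\mathcal O_3$. By (3), $M-S$ is $\mathcal O_2$.

(iii) The entries of $FK_\pm$ vanish for odd $k$, and the column $l=0$ of $FK_-$ vanishes. The other entries are
$$(FK_\pm)_{jl}=\frac{\beta(m\pm\frac12-\frac k2)}{\beta(m\pm\frac12)}\,H\big((k\mp1)\,\eta(m\pm\tfrac12)\big).$$
This matrix is $\mathcal O_0$. In the central zone, up to errors $O(\eta^3(1+|x|)^3)$, the ratio is $1-\frac12\eta x+c_1\eta^2x^2$ and the argument of $H$ is $x\mp\eta+c_2\eta^2x$. Here $c_1,c_2$ are bounded and depend only on $m$, $\nu$ and the sign. So, up to $\mathcal O_3$, the entry is
$$H+\eta\big(\mp H'-\tfrac12xH\big)+\eta^2\big(\tfrac12H''+(c_2\pm\tfrac12)xH'+c_1x^2H\big).$$
Transposition fixes $m$ and sends $x$ to $-x$. The first and third terms are odd in $x$, and the second is even. ∎

**Lemma 9.** $\|(1-P)SP\|_2\le C$.

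*Proof.* Let $W$ be the Friedrichs extension of the nonnegative operator $-\frac14TK^{-1}T$ on $\mathcal D$. We prove the bound for $e^{-W}$, and then compare $e^{-W}$ with $S$.

*Step 1.* The space $K\mathcal V_{N-1}$ is a hyperplane in $\mathcal V_N$. Hence
$$\mathcal U=\{f\in\mathcal V_{N-1}:Tf\in K\mathcal V_{N-1}\}$$
has dimension at least $N-2$, and $W\mathcal U\subset T\mathcal V_{N-1}\subset\mathcal V_N$.

For $\zeta\notin[0,\infty)$, the space $(\zeta-W)\mathcal U$ has codimension at most $2$ in $\mathcal V_N$, and $(\zeta-W)^{-1}$ maps it into $\mathcal V_N$. So $(1-P)(\zeta-W)^{-1}P$ has rank at most $2$. Its Hilbert–Schmidt norm is thus at most $\sqrt2$ on the contour at distance $1$ from $[0,\infty)$. Integrating against $e^{-\zeta}$ along this contour gives $\|(1-P)e^{-W}P\|_2\le C$.

*Step 2.* Let $c_n=b_nb_{n+1}/(4(n+a))$ for $n\ge0$, and $c_{-1}=0$. In coordinates,
$$(Wf)_i=-c_{i+1}(f_{i+2}-f_i)+c_{i-1}(f_i-f_{i-2})+d_if_i\qquad(i\ge0).$$
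The values $f_{-1},f_{-2}$ are irrelevant, since $c_{-1}=c_0=0$. Using $b_{n+1}^2-b_n^2=2(n+a)$, we get $|d_0|\le\frac12$ and, for $i\ge1$,
$$d_i=\frac12\Big(\frac{b_i}{b_i+b_{i-1}}-\frac{b_{i+1}}{b_{i+1}+b_{i+2}}\Big)=O(1/i),$$
$$c_i=\frac1{4\sinh\log(b_{i+1}/b_i)}=\frac1{4\eta(i)^2}+O(1).$$

Fix $j\ge1$ and put $c_*=1/(4\eta(j)^2)\asymp j$. Since $\eta^{-2}$ has bounded derivative, $|c_{i+1}-c_*|\le C(1+|i-j|)$ and $|c_{i+1}-c_{i-1}|\le C$.

Let $f^t$ be the law at time $t$ of the walk on $\mathbb Z$ that starts at $j$ and jumps by $\pm2$, each at rate $c_*$. Up to a phase, its Fourier transform is $e^{-4c_*t\sin^2\varphi}$. Write $\nabla f_i=f_i-f_{i-2}$ and $\nabla^2f_i=f_{i+2}-2f_i+f_{i-2}$. For $i\ge0$,
$$\big((\partial_t+W)f^t\big)_i=(c_*-c_{i+1})\nabla^2f^t_i-(c_{i+1}-c_{i-1})\nabla f^t_i+d_if^t_i .$$
By Plancherel's theorem,
$$\|\nabla f^t\|_{\ell^2}+\|(1+|i-j|)\nabla^2f^t\|_{\ell^2}\le C(1+tj)^{-3/4}.$$
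For $t\le1$, Chebyshev's inequality gives $\sum_{i\le j/2}f_i^t\le C/j$, so $\|(d_if_i^t)_{i\ge0}\|_{\ell^2}\le C/j$. Duhamel's formula now gives
$$\big\|e^{-W}\phi_j-f^1\big\|_{\ell^2(\mathbb N_0)}\le Cj^{-3/4}.$$

By Plancherel's theorem and Poisson summation, $f^1$ is within $Cj^{-5/4}$ in $\ell^2$ of the sequence $\mathbf 1_{\{i\equiv j\ (2)\}}\eta(j)\check g_1((i-j)\eta(j))$. These sequences are the columns of $\operatorname{Op}(g_1)$ up to an $\mathcal O_2$ matrix. The column $j=0$ is bounded trivially. Summing squares over $j$ gives $\|e^{-W}-\operatorname{Op}(g_1)\|_2\le C$. Lemma 8(ii) and Step 1 finish the proof. ∎

## 5. A uniform Szegő theorem

**Lemma 10.** For $\operatorname{Re}\zeta=1$, we have $\big|\operatorname{Tr}P\operatorname{Op}(g_\zeta)P-\Lambda_N[g_\zeta]\big|\le C|\zeta|^C$.

*Proof.* We derive an approximate differential equation in $\zeta$ and use Proposition 7 as its initial value.

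For a power series $f=\sum f_nq^n$, put
$$\|f\|_*=\sup_N\Big|\sum_{n<N}f_n\Big|,\qquad\|f\|_{\ell^1}=\sum_n|f_n| .$$
Then
$$\|fg\|_*\le\|f\|_{\ell^1}\|g\|_*,\qquad\|\mathcal T(E)\|_*\le\|E\|_1,\qquad\|p\,\mathcal T(E)\|_*\le\|E\|.\tag{12}$$

Let $F$ be as in Lemma 8(iii), and put $f_n=b_nF(e_{n-1},e_n)$, with $f_0=0$. By (1) and antisymmetry,
$$F(e_n,Te_n)=f_{n+1}+f_n,\qquad F(e_n,Ye_n)=(f_{n+1}-f_n)\cosh s .$$
This gives the exact identity
$$(2-p)\,\mathcal T(FY)=(1+2\kappa)\,p\,\mathcal T(FT).\tag{13}$$

Take $H=\partial_x\check g_\zeta$. Then $H'=\partial_\zeta\check g_\zeta$ and $xH=-\check g_\zeta-2\zeta\partial_\zeta\check g_\zeta$. Let $\mathcal F_\zeta=\mathcal T(\operatorname{Op}(g_\zeta))$. The map $\mathcal T$ sees only symmetric parts, so Lemma 8(iii) gives
$$\mathcal T(FT)=-2\partial_\zeta\mathcal F_\zeta,\qquad\mathcal T(FY)=\mathcal F_\zeta+2\zeta\partial_\zeta\mathcal F_\zeta,$$
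up to errors of $\|\cdot\|_*$ norm at most $C|\zeta|^C$. By (12), $p\mathcal F_\zeta$ and $p\,\partial_\zeta\mathcal F_\zeta$ obey the same bound. So (13) becomes
$$2(\zeta+\kappa p)\,\partial_\zeta\mathcal F_\zeta+\mathcal F_\zeta=r_1(\zeta)+\kappa p\,r_2(\zeta),\qquad\|r_i(\zeta)\|_*\le C|\zeta|^C .$$
Put $\Pi(\zeta,\zeta')=(\zeta+\kappa p)^{-1/2}(\zeta'+\kappa p)^{-1/2}$. Integrating along the vertical segment from $1$ to $\zeta$,
$$\mathcal F_\zeta=(1+\kappa p)\Pi(\zeta,1)\,\mathcal F_1+\frac12\int_1^\zeta\Pi(\zeta,\zeta')\big(r_1(\zeta')+\kappa p\,r_2(\zeta')\big)d\zeta' .$$

The function $\Pi(\zeta,\zeta')$ is the average of $(\zeta''+\kappa p)^{-1}$, with $\zeta''$ distributed on $[\zeta,\zeta']$ by the arcsine law. A geometric series gives
$$\|(\zeta''+\kappa p)^{-1}\|_{\ell^1}=(|\zeta''+\kappa|-\kappa)^{-1}\le1 .$$
Since $\kappa p/(\zeta''+\kappa p)=1-\zeta''/(\zeta''+\kappa p)$, we get $\|\Pi\|_{\ell^1}\le1$ and $\|\kappa p\,\Pi\|_{\ell^1}\le1+|\zeta|$, uniformly in $\kappa$.

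By Lemma 8(ii), $\|\mathcal F_1-\mathcal T(S)\|_*\le C$. Proposition 7 now yields
$$\big\|\mathcal F_\zeta-(\zeta+\kappa p)^{-1/2}\,p\,\widehat{\mathcal G}(p)\big\|_*\le C|\zeta|^C .$$
By (8), the first $N$ coefficients of the subtracted series sum to
$$\mathbb E\,\frac1{\sqrt\pi}\int g_\zeta(t)\,\mathcal G(\gamma_N-\kappa t^2)\,dt .$$
By Lemmas 5 and 6, this is $\Lambda_N[g_\zeta]+O(|\zeta|^C)$. ∎

**Proposition 11.** For $f\in C_c^\infty(\mathbb R)$ with $f(0)=0$,
$$\big|\operatorname{Tr}f(S_N)-\Lambda_N[f(e^{-t^2})]\big|\le C_f .$$

*Proof.* We first remove the compression, following Laptev and Safarov [LS]. Let $\psi\in\mathcal V_N$ be a unit eigenvector of $S_N$ with eigenvalue $y$. Then $\langle\psi,(S-y)\psi\rangle=0$ and $(S-y)\psi=(1-P)S\psi$. Taylor's formula gives
$$|\langle\psi,f(S)\psi\rangle-f(y)|\le\tfrac12\|f''\|_\infty\|(1-P)S\psi\|^2 .$$
Summing over an eigenbasis and using Lemma 9, we get $|\operatorname{Tr}f(S_N)-\operatorname{Tr}Pf(S)P|\le C_f$.

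Next, for real $y$ let $U_y=1+\operatorname{Op}(e^{iyg_1}-1)$. By Lemma 8(i) and (ii),
$$\|\partial_yU_y-iSU_y\|_1\le C(1+|y|)^C .$$
Since $e^{iyS}$ is unitary, Duhamel's formula gives $\|U_y-e^{iyS}\|_1\le C(1+|y|)^C$. By Fourier inversion and $f(0)=0$, we obtain $\|f(S)-\operatorname{Op}(f\circ g_1)\|_1\le C_f$.

Finally, the function $u\mapsto e^uf(e^{-u})-f'(0)$ and all its derivatives decay exponentially as $u\to+\infty$. Cut it off smoothly on the negative axis and apply Fourier inversion. This gives a Schwartz function $\varphi$, with seminorms at most $C_f$, such that
$$f\circ g_1=f'(0)\,g_1+\int_{\mathbb R}\varphi(y)\,g_{1+iy}\,dy .$$
Now apply Lemma 10. ∎

## 6. The distribution

### Proof of Theorem 2

Let $u_N(\theta)=Z_N(e^\theta)e^{-\Psi_N(\theta)}$. This function is analytic for $|\operatorname{Im}\theta|<\pi/2$, and $u_N(0)=1$. We claim that on each compact subset of this strip, with $C$ depending only on the subset,
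$$|u_Nu_{N+1}|\le C\quad\text{for all }N,\qquad|u_N|^2\le CN^3\quad\text{for even }N.\tag{14}$$

*The first bound.* Let $\omega=e^{2\theta}-1$. Choose $\epsilon>0$ so that $1+\omega y$ stays in a compact subset of $\mathbb C\setminus(-\infty,0]$ for $y\in[-2\epsilon,1+2\epsilon]$. Let $\chi$ be a smooth cutoff supported in that interval and equal to $1$ on $[-\epsilon,1+\epsilon]$. Put
$$f(y)=\chi(y)\log(1+\omega y),\qquad\Xi=e^{f(S_N)} .$$
The matrix $\Xi$ is complex symmetric, and $\|\Xi\|+\|\Xi^{-1}\|\le C$. By Proposition 11, $\det\Xi=e^{2\Psi_N(\theta)+O(1)}$.

Apply Proposition 11 also to a fixed nonnegative function that vanishes on $[0,1]$ and is at least $1$ on $[-\|S\|,\|S\|]\setminus[-\epsilon,1+\epsilon]$. It shows that at most $C$ eigenvalues of $S_N$ lie outside $[-\epsilon,1+\epsilon]$. Hence $\|1+\omega S_N-\Xi\|_1\le C$.

Write $1+\omega M_N=\Xi(1+E)$, where
$$E=\Xi^{-1}(1+\omega S_N-\Xi)+\omega\,\Xi^{-1}(M_N-S_N).$$
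The last term is a symmetric matrix times an antisymmetric one, so it has trace zero. With Lemma 8(ii), this gives $|\operatorname{Tr}E|+\|E\|_2\le C$. Every matrix $E$ satisfies
$$|\det(1+E)|\le\exp\big(\operatorname{Re}\operatorname{Tr}E+\tfrac12\|E\|_2^2\big).\tag{15}$$
By Lemma 6, $\Psi_{N+1}-\Psi_N=O(1)$. So (4) gives the first bound in (14).

*The second bound.* By (1),
$$b_{n+1}A(e_j,e_{n+1})=M(e_j,e_n)+b_nA(e_j,e_{n-1}).$$
Start from $A(e_0,e_0)=0$, and use antisymmetry and the monotonicity of $b_n$. Induction gives $|A(e_j,e_l)|\le(j+l)\|M\|/b_1$. Since $b_N\le Nb_1$, the matrix $Q$ in (5) has norm at most $CN^3$.

As $Q$ has rank at most one, $t\mapsto\det(1+E-t\omega\Xi^{-1}Q)$ is affine. By (15) it is bounded by $C$ at $t=0$ and at $t=N^{-3}$. So it is bounded by $CN^3$ at $t=1$. With (5), this proves the second bound in (14).

*Small complex $\theta$.* By (14) and the Schwarz lemma, there is an absolute $\theta_0>0$ such that $|u_Nu_{N+1}-1|\le\frac12$ for $|\theta|\le2\theta_0$. So no $u_N$ vanishes on this disc, and $\log u_N+\log u_{N+1}=O(1)$ there.

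For even $N$, (14) gives $\operatorname{Re}\log u_N\le C\log(N+1)$. The Borel–Carathéodory inequality then gives $|\log u_N|\le C\log(N+1)$ for $|\theta|\le\theta_0$. The bound for odd $N$ follows from the bound for $N+1$.

*Real $\theta$.* Let $\theta_0\le|\theta|\le R$. Let $\psi$ be either $u_Nu_{N+1}$, or $u_N$ with $N$ even. By (14), $\log|\psi|\le C_R\log(N+1)$ on the rectangle $[-R-2,R+2]\times[-1,1]$.

Let $I$ be the real segment of length $1/N$ that starts at $\theta$ and points away from $0$. In the rectangle with $I$ removed, the harmonic measure of $I$ seen from $0$ is at least $c_R/\log(N+1)$. Since $\psi(0)=1$, the two-constants theorem gives
$$\max_I\log\psi\ge-C_R\log^2(N+1).$$
By $0\le\mathcal N_N\le N$ and Lemma 6, $\log\psi$ is $C_RN$-Lipschitz on $I$. So $|\log\psi(\theta)|\le C_R\log^2(N+1)$. The two choices of $\psi$ give the assertion for both parities. ∎

### Proof of Corollary 3

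Since $L(n)\asymp\sqrt{(1+\kappa)n}$, we have
$$V_N\asymp\sqrt{(1+\kappa)N}\,\min\big\{1,(N/(1+\kappa))^{3/2}\big\}.$$
This is the stated order.

**(a)** Apply Cauchy's estimates to Theorem 2, and note that $\Psi_N''(0)=V_N$.

**(b)** We may assume that $V_N/\log(N+1)$ exceeds a large absolute constant, since otherwise the bound is trivial. For $g\in[0,1]$ and small $|\theta|$, the third derivative of $\log(1+(e^{2\theta}-1)g)$ is $O(g(1-g))$. As $L\ge0$, it follows that $|\Psi_N'''|\le CV_N$ near $0$.

By Theorem 2, for $|t|\le c\sqrt{V_N}$ the characteristic function of $(\mathcal N_N-\mathbb E\mathcal N_N)/\sqrt{V_N}$ equals
$$\exp\Big(-\frac{t^2}2+O\Big(\frac{t^2\log(N+1)}{V_N}+\frac{|t|^3}{\sqrt{V_N}}\Big)\Big).$$
Esseen's smoothing inequality gives the claim.

**(c)** If $N(1-\tau)\to\infty$, then $\kappa/N\to0$. By (11), $L(N-\kappa t^2)/L(N)\to1$ for each $t$, and this ratio is at most $1$.

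If $N(1-\tau^2)\to\alpha^2$, then $\kappa/N\to\alpha^{-2}$. The subtracted term in (6) is at most $C\sqrt n$, because $r\le2\sqrt{n/\nu}$. Hence, boundedly in $t$,
$$\frac{L(N-\kappa t^2)}N\to\frac2{\alpha\sqrt\pi}\sqrt{(1-t^2/\alpha^2)_+}\,.$$

In both cases the speed is at least $c\sqrt N$, so the error in Theorem 2 is negligible. By dominated convergence, the normalised cumulant generating function tends to the stated function for every real $\theta$. That function is finite and differentiable on $\mathbb R$, so the Gärtner–Ellis theorem applies. ∎
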